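\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,tikz}
\usepackage{hyperref}
\usepackage[alphabetic]{amsrefs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{AttnProblem}{Attainability Problem}
\newtheorem*{BangBangProblem}{Bang-Bang Problem}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\precsim}{\preccurlyeq}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The bang-bang and attainability theorems for polygons]{A short proof of the bang-bang and attainability theorems for polygons}
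\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kulp, Ochanine, Richard, Robert, and Whitman determined which $n$-gons, $n\geq 4$, can be reached from a given one along a continuous path with shrinking convex hulls, and showed that a linear number of pull-in moves reaches all of them. We give a short, self-contained proof of both results. It rests on one inequality for the Poncelet map that persists along decreasing paths, and it needs neither Markov processes nor a chattering principle. We also lower the number of moves for degenerate polygons from $5n$ to $9n/2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \emph{$n$-gon} is a tuple $P=(p_1,\ldots,p_n)$ of points of $\R^2$, called its vertices. Write $\co(P)$ for their convex hull, and $Q\precsim P$ when $\co(Q)\subseteq\co(P)$. A continuous path of $n$-gons $t\mapsto Q(t)$ is \emph{decreasing} if $Q(t')\precsim Q(t)$ whenever $t'\geq t$. The endpoints of the decreasing paths that start at $P$ are said to be \emph{attainable} from $P$. The simplest decreasing paths are the \emph{pull-in moves}, in which one vertex $p_i$ slides to a point of a segment $[p_i,p_j]$, $j\neq i$, and the others stay put. Two questions arise, for $n\geq 3$.

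\begin{AttnProblem}
Which $n$-gons are attainable from $P$?
\end{AttnProblem}

\begin{BangBangProblem}
Does a bounded number of pull-in moves reach all of them?
\end{BangBangProblem}

For triangles these questions are a geometric form, due to Goodman \cite{goodman}, of the embedding problem for $3\times3$ stochastic matrices. Johansen and Ramsey \cite{johansen-ramsey} proved that finitely many moves suffice for each attainable triangle, Frydman \cite{frydman} found one that requires seven, and Robert \cite{robert} has recently shown that seven is the maximum. For $n\geq4$ both problems were solved by Kulp, Ochanine, Richard, Robert, and Whitman \cite{KORRW}. Our purpose is to give a simpler proof of their two main theorems.

Following \cite{KORRW}, call an $n$-gon $Q\precsim P$ \emph{degenerate in $P$} if $Q\precsim R\precsim P$ for some polygon $R$ with fewer than $n$ vertices, and \emph{non-degenerate in $P$} otherwise. Let $\D_P$ be the set of $n$-gons degenerate in $P$.

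\begin{theorem}[Bang-Bang Theorem]\label{mainmoves}
Let $n\geq3$ and let $P$ be any $n$-gon.
\begin{enumerate}[(i)]
\item Every member of $\D_P$ can be reached from $P$ by at most $9n/2$ pull-in moves, and so by fewer than $5n$.
\item If $n\geq4$, every attainable $n$-gon outside $\D_P$ can be reached from $P$ by at most $2n$ pull-in moves.
\end{enumerate}
\end{theorem}

Now let $P$ be convex. Its \emph{threshold} $\TT_P$ consists of the attainable $n$-gons that have a vertex on the boundary $\partial P$. Its \emph{vestibule} $\V_P$ consists of the $n$-gons obtained from a member of $\TT_P$ by one \emph{neighbor} move, that is, a pull-in with $j\equiv i\pm1 \pmod n$. Moves that change nothing are allowed.

\begin{theorem}[Attainability Theorem]\label{mainattainable}
If $P$ is a convex $n$-gon and $n\geq4$, then an $n$-gon is attainable from $P$ if and only if it belongs to $\D_P\cup\V_P$.
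\end{theorem}

The proof in \cite{KORRW} reparametrizes a decreasing path, lifts it to a Markov process, and uses a theorem of Johansen \cite{johansen} to approximate it by finite sequences of moves. It then analyzes polygons that touch $\partial P$, characterizes the threshold, and shows case by case that no move leaves $\D_P\cup\V_P$.

We argue as follows. After a slight shrinking, the whole path lies in the interior of $P$. Extend an edge $[q_k,q_{k+1}]$ of the inner polygon to a chord of $P$, and continue it counterclockwise by tangent chords until there are $n$ chords. Our inequality says that, for at least one $k$, this broken line gets as far as $p_k$ after a full turn. It holds at the start of the path. Whenever it is tight, it holds for \emph{every} nearby smaller polygon (Theorem \ref{invariance}). So it holds at the end of the path, however irregular the path may be. The inequality, or its mirror image, then supplies the $2n$ moves.

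Several ingredients are taken from \cite{KORRW}, and are proved again here. The Poncelet map and the broken line construction are theirs; the same tangent construction was used earlier by Aggarwal, Booth, O'Rourke, Suri, and Yap \cite{ABOSY} to find minimal nested polygons. Sections \ref{secpaths} and \ref{secdegenerate} follow the plan of \cite[Section 3]{KORRW}, with a saving that comes from a minimal choice of $R$. The idea of composing perspectivities into a return map on an edge line, and exploiting its convexity, comes from the proof of \cite[Theorem 10.7]{KORRW}. The new points are the invariant inequality, the direct comparison with arbitrary nearby polygons, and a choice of coordinates that makes each perspectivity convex, so that no cases need to be distinguished. The algorithmic tests for degeneracy and for the threshold, \cite[Theorems 8.3 and 9.4]{KORRW}, are neither used nor reproved.

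\section{Paths and moves}\label{secpaths}

Vertex indices are read cyclically, and $\{P\}$ denotes the set of points occupied by the vertices of $P$. A polygon with at least three vertices is \emph{convex} if these are distinct extreme points of its hull, listed in cyclic order. The \emph{left} of a directed line includes the line itself. Applying the same permutation to the indices of all $n$-gons under discussion preserves decreasing paths, pull-in moves, and degeneracy.

The reverse of a pull-in move is a \emph{push-out}: pushing $q_i$ out by $q_j$ replaces $q_i$ with a point $q_i'$ such that $q_i\in[q_j,q_i']$. This can only enlarge the hull. A vertex that coincides with another one can be pushed anywhere.

\begin{lemma}\label{nondeg}
Let $P$ be an $n$-gon.
\begin{enumerate}[(i)]
\item The set $\D_P$ is closed.
\item If $Q$ is non-degenerate in $P$, then so is every $n$-gon $X$ with $Q\precsim X\precsim P$, and the vertices of $X$ are $n$ distinct extreme points of $\co(X)$.
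\item If one member of a continuous path of $n$-gons non-degenerate in $P$ is convex and counterclockwise, then all of them are.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Viewing polygons as matrices with two columns, $\D_P$ is the set of products $ABP$ with $A$ and $B$ row-stochastic of sizes $n\times(n-1)$ and $(n-1)\times n$. This is a continuous image of a compact set.

(ii) Otherwise a polygon with fewer than $n$ vertices would lie between $Q$ and $P$.

(iii) By (ii), no three vertices are ever collinear, so each triple keeps its orientation.
\end{proof}

Let $K=(v_1,\ldots,v_m)$ be a convex polygon. A polygon $X$ is \emph{inscribed} in $K$ if $\{X\}\subseteq\partial K$. It is \emph{settled} in $K$ if, in addition, each vertex of $X$ outside $\{K\}$ is the only vertex of $X$ on its closed edge of $K$.

\begin{lemma}\label{settle}
Let $X\precsim K$ have at least two vertices.
\begin{enumerate}[(i)]
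\item One push-out per vertex makes $X$ inscribed in $K$.
\item If $X$ is inscribed, it can be made settled by at most one push-out per vertex, leaving fixed the vertices already in $\{K\}$.
\item If $X$ is settled, each half-open edge $[v_i,v_{i+1})$ contains at most one point of $\{X\}$. If moreover $\{X\}$ has at least $m$ points and meets $\{K\}$, then $\{X\}=\{K\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Push each vertex in turn, by any other vertex, as far as $\co(K)$ allows.

(ii) As long as a vertex outside $\{K\}$ shares its edge with another vertex, push it by that vertex to an end of the edge.

(iii) The first assertion follows from the definition. Under the further hypotheses each half-open edge contains exactly one point of $\{X\}$. If $v_{i+1}\in\{X\}$, the point in $[v_i,v_{i+1})$ must be $v_i$. Now go around $K$.
\end{proof}

\section{Degenerate polygons}\label{secdegenerate}

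In this section $n\geq3$ and $P$ is an arbitrary $n$-gon. We begin with the rearrangement argument of \cite[Lemma 3.5]{KORRW}.

\begin{lemma}\label{rearrange}
Let $X$ and $Y$ be $n$-gons with $\{X\}\subseteq\{Y\}$ and $|\{Y\}|<n$. Then at most $3n/2$ push-outs turn $X$ into $Y$.
\end{lemma}

\begin{proof}
Call $x_i$ \emph{misplaced} if $x_i\neq y_i$. As long as some misplaced $x_i$ coincides with another vertex, send it to $y_i$. Suppose that $M$ misplaced vertices remain. We have made at most $n-M$ moves, and each misplaced vertex is alone at its point. Two vertices must coincide, since $|\{Y\}|<n$, so $M\leq n-2$.

Each of the $M$ points holding a misplaced vertex is the destination $y_i$ of some $x_i$, and this $x_i$ is necessarily misplaced. So it remains to permute these $M$ points, by a permutation with no fixed points and hence at most $M/2$ cycles. Borrow one of two coinciding vertices and send it onto a vertex of the first cycle. That vertex can now go to its destination, which frees the next one, and so on, until the last one arrives and frees the borrowed vertex. Treat the other cycles likewise, and then return the borrowed vertex. The total is at most $(n-M)+M+M/2+1\leq 3n/2$ moves.
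\end{proof}

\begin{theorem}\label{degenerate}
Every $Q\in\D_P$ can be turned into $P$ by at most $9n/2$ push-outs.
\end{theorem}

\begin{proof}
Let $m\geq2$ be least such that $Q\precsim R\precsim P$ for some $m$-gon $R$. Then $m<n$. Let $k$ be the number of extreme points of $\co(P)$. If $k\leq m$, choose $R$ so that $\{R\}$ is the set of these extreme points. If $k>m$, arrange them as a convex polygon $K=(v_1,\ldots,v_k)$ and use Lemma \ref{settle} to choose $R$ settled in $K$.

First we push $Q$ out to an $n$-gon $X$ with $\{X\}\subseteq\{R\}$, in at most $2n$ moves. If $m=2$, push each vertex to an end of the segment $\co(R)$. If $m\geq3$, minimality allows us to index $R$ as a convex polygon, and Lemma \ref{settle} gives an $X$ settled in $R$. By minimality again, $\{X\}$ has at least $m$ points. By Lemma \ref{settle}(iii) it has at most $m<n$ points, so two vertices of $X$ coincide. In a settled polygon this can happen only at a point of $\{R\}$. Hence $\{X\}=\{R\}$, by the same lemma.

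Next we pull $P$ in to an $n$-gon $Y$ with $\{Y\}=\{R\}$, moving each vertex at most once. If $k\leq m$, all points of $\{R\}$ are already occupied. If $k>m$, some half-open edge of $K$ misses $\{R\}$, say $[v_k,v_1)$. For $i=1,\ldots,k-1$ in this order, if $[v_i,v_{i+1})$ contains a point of $\{R\}$, pull a vertex at $v_i$ toward a vertex at $v_{i+1}$ until it reaches that point. Again all points of $\{R\}$ are occupied. In both cases, finish by pulling each vertex not in $\{R\}$ onto one that is.

Lemma \ref{rearrange} takes $X$ to $Y$. Thus we go from $Q$ to $P$ in at most $2n+3n/2+n$ push-outs.
\end{proof}

\section{The Poncelet map}\label{secponcelet}

From now on $n\geq4$, and $P$ is a convex, counterclockwise $n$-gon. Let $\Omega$ be the set of convex, counterclockwise $n$-gons that lie in the interior of $\co(P)$ and are non-degenerate in $P$.

Parametrize $\partial P$ by $\R$, with period $n$, so that $[j-1,j]$ is mapped affinely onto the edge $E_j=[p_{j-1},p_j]$. We use the same letter for a real number and for the point it represents. Inequalities always refer to the numbers.

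For an interior point $q$ and $x\in\R$, let $\rho_q(x)\in(x,x+n)$ be the other end of the chord from $x$ through $q$. It is continuous in $(q,x)$ and strictly increasing in $x$. For $x<x'<x+n$,
\begin{equation}\label{left}
x'\leq\rho_q(x)\iff q\text{ lies to the left of the line from $x$ to $x'$}.
\end{equation}

\begin{definition}
The \emph{Poncelet map} of $Q\in\Omega$ is the function $\pi=\pi_Q=\min_k\rho_{q_k}\colon\R\to\R$.
\end{definition}

By \eqref{left}, the chord from $x$ to $\pi(x)$ touches $Q$ and has $Q$ on its left.

\begin{lemma}\label{poncelet}
Let $Q\in\Omega$.
\begin{enumerate}[(i)]
\item $\pi_Q(x)$ is continuous in $(Q,x)$ and strictly increasing in $x$, and $\pi(x+n)=\pi(x)+n$. If $Q'\in\Omega$ and $Q'\precsim Q$, then $\pi_{Q'}\geq\pi_Q$.
\item If $j\in\Z$ and $x\geq j$, then $\pi(x)>j+1$.
\item $\pi^{n-1}(x)<x+n$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
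Part (i) follows from the definition and \eqref{left}. Part (ii) holds because a chord from $p_j$ through an interior point cannot end on $E_{j+1}$. If (iii) fails, take the least $m\leq n-1$ with $\pi^m(x)\geq x+n$. By \eqref{left}, $Q$ lies to the left of every side of the inscribed $m$-gon $(x,\pi(x),\ldots,\pi^{m-1}(x))$, including the closing side. So this $m$-gon contains $Q$, contrary to non-degeneracy.
\end{proof}

The line from $q_k$ to $q_{k+1}$ enters $\co(P)$ at a point $a_k$ and leaves it at $b_k=\pi(a_k)$. A \emph{marking} of $Q$ is a choice of real numbers $a_k$, $k\in\Z$, representing the entry points, such that
\[
a_k<a_{k+1}<b_k\qquad\text{and}\qquad a_{k+n}=a_k+n.
\]
A marking extends continuously along any path in $\Omega$. Indeed, two consecutive chords cross at the interior point $q_{k+1}$, so they never share an endpoint and the strict inequalities persist. As $x$ runs from $a_k$ to $a_{k+1}$, the chord from $x$ through $q_{k+1}$ turns from one edge line at $q_{k+1}$ to the other, keeping $Q$ on its left. Hence
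\begin{equation}\label{pivot}
\pi=\rho_{q_{k+1}}\quad\text{on }[a_k,a_{k+1}].
\end{equation}

The next lemma shows that a broken line begun along an edge of $Q$ passes through the vertices of $Q$ one at a time.

\begin{lemma}\label{brokenline}
Let $Q\in\Omega$ be marked, and let $k\in\Z$.
\begin{enumerate}[(i)]
\item $a_{k+j}<\pi^j(a_k)<a_{k+j+1}$ for $1\leq j\leq n-1$.
\item The chord from $\pi^{j-1}(a_k)$ to $\pi^j(a_k)$ passes through $q_{k+j}$, for $1\leq j\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi(a_i)>a_{i+1}$ for all $i$, the lower bound in (i) follows by induction. If $\pi^j(a_k)\geq a_{k+j+1}$, the same induction gives $\pi^{n-1}(a_k)\geq a_{k+n}=a_k+n$, contrary to Lemma \ref{poncelet}(iii). Part (ii) follows from (i) and \eqref{pivot}.
\end{proof}

\section{An invariant inequality}\label{secinvariant}

For a marked polygon $Q\in\Omega$, put
\[
\mu(Q)=\max_{k}\big(\pi^n(a_k)-k-n\big).
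\]
The expression in parentheses has period $n$ in $k$, so $\mu$ varies continuously along paths in $\Omega$. The goal of this section is to show that a decreasing path cannot break the inequality $\mu\geq0$.

By a \emph{coordinate} on an edge $E_j$ we mean a fractional linear function of the boundary parameter that is finite and strictly increasing on the whole of $[j-1,j]$.

\begin{lemma}\label{corner}
Let $u$ and $v$ be any coordinates on $E_j$ and $E_{j+1}$, and let $q$ be an interior point. On any interval $I\subseteq(j-1,j)$ with $\rho_q(I)\subseteq(j,j+1]$, the map $\rho_q$ is increasing and strictly convex when written in these coordinates.
\end{lemma}

\begin{proof}
Add constants so that $u$ and $v$ vanish at $p_j$. On $I$, the map $\rho_q$ is the perspectivity with center $q$ between the two edge lines. It fixes $p_j$, so it has the form $v=u/(A+Bu)$. It is increasing, so $A>0$. On $I$ we have $u<0<v$, whence $A+Bu<0$ and $B>0$. Therefore $d^2v/du^2=-2AB/(A+Bu)^3>0$.
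\end{proof}

\begin{theorem}\label{invariance}
Let $Q\in\Omega$ be marked, with $\mu(Q)=0$. Then $\mu(Q')\geq0$ for every $Q'\in\Omega$ with $Q'\precsim Q$ that is sufficiently close to $Q$ and carries the nearby marking.
\end{theorem}

\begin{proof}
Shifting the indices and the parameter together, we may assume that the maximum defining $\mu(Q)$ is attained at $k=0$. Consider the broken lines begun along the two edges at $q_0$ (Figure \ref{figchains}):
\[
x_j=\pi^j(a_0),\qquad z_j=\pi^{j+1}(a_{-1}).
\]
Then $x_n=n$ and $z_{n-1}\leq n-1$. Also $x_j<z_j$ for all $j$, because $a_0<b_{-1}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line width=0.9pt, x=6cm, y=6cm]
\coordinate (p0) at (0,0);      \coordinate (p1) at (1,0);
\coordinate (p2) at (1,1);      \coordinate (p3) at (0,1);
\coordinate (q0) at (0.08,0.4); \coordinate (q1) at (0.47,0.1);
\coordinate (q2) at (0.9,0.45); \coordinate (q3) at (0.4,0.9);
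\coordinate (x0) at (0,0.4615); \coordinate (x1) at (0.6,0);
\coordinate (x2) at (1,0.6);    \coordinate (x3) at (0.2,1);
\coordinate (a)  at (0.464,1);  \coordinate (z0) at (0,0.275);
\coordinate (z1) at (0.7386,0); \coordinate (z2) at (1,0.7288);
\coordinate (z3) at (0.0495,1);
\draw (p0)--(p1)--(p2)--(p3)--cycle;
\draw[fill=black!10!white] (q0)--(q1)--(q2)--(q3)--cycle;
\draw[dashed] (x0)--(x1)--(x2)--(x3)--(p0);
\draw[dotted] (a)--(z0)--(z1)--(z2)--(z3);
\foreach \p in {p0,p1,p2,p3,q0,q1,q2,q3,x0,x1,x2,x3,a,z0,z1,z2,z3}
  \fill (\p) circle (1.5pt);
\node[below] at (p0) {$p_0=x_4$};  \node[below right] at (p1) {$p_1$};
\node[above right] at (p2) {$p_2$}; \node[left] at (p3) {$p_3$};
\node[right=3pt] at (q0) {$q_0$};   \node[above=2pt] at (q1) {$q_1$};
\node[left=3pt] at (q2) {$q_2$};    \node[below=5pt] at (q3) {$q_3$};
\node[left] at (x0) {$x_0$};        \node[below] at (x1) {$x_1$};
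\node[right] at (x2) {$x_2$};       \node[above] at (x3) {$x_3$};
\node[above] at (a) {$a_{-1}$};     \node[left] at (z0) {$z_0$};
\node[below] at (z1) {$z_1$};       \node[right] at (z2) {$z_2$};
\node[above] at (z3) {$z_3$};
\node at (0.29,0.65) {$\ell$};
\end{tikzpicture}
\caption{The broken lines $(x_j)$, dashed, and $(z_j)$, dotted, for $n=4$.}
\label{figchains}
\end{figure}

\textbf{Step 1: locating the broken lines.}
Lemma \ref{poncelet}(iii) gives $x_1>x_n-n=0$. Applying Lemma \ref{poncelet}(ii) to $x_1>0$ and to $z_{n-1}\leq n-1$, we get
\[
x_j>j-1\quad(j\geq1),\qquad z_j<j\quad(0\leq j\leq n-2).
\]
So $[x_j,z_j]$ lies on $E_j$ for $1\leq j\leq n-1$, with $x_j$ strictly inside that edge. For $1\leq j\leq n-2$, Lemma \ref{brokenline}(i) gives $[x_j,z_j]\subseteq(a_j,a_{j+1})$, so $\pi=\rho_{q_{j+1}}$ on a neighborhood of this interval. In particular $\pi^{n-2}$ is smooth near $x_1$.

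Let $\ell$ be the line from $q_{-1}$ to $q_0$. It enters $\co(P)$ at $a_{-1}$ and leaves at $z_0$. Since $n\geq4$, we have $a_{n-1}>x_{n-2}>n-3\geq1$. Thus
\begin{equation}\label{misses}
1<a_{-1}+n<z_0+n<n,
\end{equation}
and the edge $E_1$ lies strictly to the left of $\ell$.

\textbf{Step 2: a function that measures the inequality.}
Place $p_0$ at the origin and $p_1$ on the positive horizontal axis $L$. On the open upper half-plane define $\eta(\xi_1,\xi_2)=-\xi_1/\xi_2$. This function increases as a point turns counterclockwise about $p_0$. It is nondecreasing along the arc $(1,n)$ of $\partial P$, and it is a coordinate on $E_{n-1}$, which misses $L$ because $n\geq4$.

For $(y,r)$ near $(q_0,q_1)$, let $\beta(y,r)\in(0,1)$ be the point where the line through $y$ and $r$ meets $E_1$, and put
\[
H(y,r)=\eta\big(\pi^{n-2}(\beta(y,r))\big)-\eta(y).
\]
Here $\pi$ is the Poncelet map of the fixed polygon $Q$. The function $H$ is smooth. By Lemma \ref{brokenline}(ii), $q_0$ lies on the chord from $x_{n-1}$ to $x_n$, which ends at $p_0$. So $H(q_0,q_1)=\eta(x_{n-1})-\eta(q_0)=0$.

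\textbf{Step 3: the derivatives of $H(\,\cdot\,,q_1)$ at $q_0$ in the directions $q_1-q_0$ and $q_{-1}-q_0$ are positive.}
As $y$ moves toward $q_1$, the point $\beta(y,q_1)=x_1$ stays fixed, while $y$ turns clockwise about $p_0$ with nonzero angular speed. This settles the first direction.

For the second, note that $p_0$ lies strictly to the left of $\ell$. So $\eta|_\ell$ is a fractional linear function, with positive derivative in the direction of $\ell$ and with its pole at $\ell\cap L$ (possibly at infinity). Carry it to a fractional linear function $u$ on $L$ by the perspectivity with center $q_1$. This perspectivity fixes $\ell\cap L$, which is not on $E_1$ by Step 1. So $u$ is finite on $E_1$. The perspectivity sends $q_0$ to $x_1$ and $z_0$ to $z_1$, so $u(x_1)=\eta(q_0)<\eta(z_0)=u(z_1)$. Hence $u$ is a coordinate on $E_1$.

Use $u$ on $E_1$, $\eta$ on $E_{n-1}$, and the boundary parameter on the edges in between. By Lemma \ref{corner}, each step $\pi\colon[x_j,z_j]\to[x_{j+1},z_{j+1}]$, $1\leq j\leq n-2$, is increasing and strictly convex in these coordinates. So is their composite $g$, which is defined on $[\eta(q_0),\eta(z_0)]$. For $y\in[q_0,z_0]$ near $q_0$ we have
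\[
H(y,q_1)=g(\eta(y))-\eta(y).
\]
The strictly convex function $g(s)-s$ vanishes at the left end of its interval. At the right end it equals $\eta(z_{n-1})-\eta(z_0)$, which is at most $0$, since $1<z_{n-1}<z_0+n<n$ by Lemma \ref{poncelet}(iii) and \eqref{misses}. Its derivative at the left end is therefore negative. So $H(\,\cdot\,,q_1)$ has negative derivative at $q_0$ in the direction $z_0-q_0$, and positive derivative in the opposite direction $q_{-1}-q_0$.

\textbf{Step 4: comparison with $Q'$.}
Both directional derivatives of $H$ in $y$ stay positive near $(q_0,q_1)$. Let $Q'\precsim Q$ be close to $Q$. Since $q_0'\in\co(Q)$, the vector $q_0'-q_0$ is a nonnegative combination of the two directions. Since $q_1'\in\co(Q)$ lies to the left of the line from $q_0$ to $q_1$, we have $\beta(q_0,q_1')\geq\beta(q_0,q_1)$. These two facts give
\[
H(q_0',q_1')\geq H(q_0,q_1')\geq H(q_0,q_1)=0.
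\]
Write $a_0',b_0'$ for the marking of $Q'$, so that $b_0'=\beta(q_0',q_1')$. Put $x'=\pi_{Q'}^{n-2}(b_0')=\pi_{Q'}^{n-1}(a_0')$. Then $x'\geq\pi^{n-2}(b_0')$ by Lemma \ref{poncelet}(i), and both numbers are near $x_{n-1}$. Hence
\[
\eta(x')\geq\eta\big(\pi^{n-2}(b_0')\big)\geq\eta(q_0').
\]
This says that $q_0'$ lies to the left of the line from $x'$ to $p_0$. By Lemma \ref{brokenline}(ii) and \eqref{left}, $\pi_{Q'}^n(a_0')=\rho_{q_0'}(x')\geq n$. Thus $\mu(Q')\geq0$.
\end{proof}

\begin{remark}
The hypothesis $n\geq4$ serves to keep both $\ell$ and $E_{n-1}$ away from $E_1$, so that $u$ and $\eta$ are coordinates. It cannot be dropped from Theorem \ref{mainmoves}(ii), because of the seven-move triangle of \cite{frydman}.
\end{remark}

\section{The vestibule}\label{secvestibule}

Let $\W$ be the set of $n$-gons obtained from $P$ by $2n$ pull-in moves, the last of which is a neighbor move applied to a polygon with a vertex on $\partial P$. Clearly $\W\subseteq\V_P$. The set $\W$ is compact: there are finitely many choices of indices for the moves, and for each choice the admissible lengths of the moves, as fractions of their segments, form a closed subset of $[0,1]^{2n}$.

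\begin{lemma}\label{pushhome}
Let $Q\in\Omega$ be marked. Suppose that, for some $k$, one of the following holds:
\begin{enumerate}[(a)]
\item $a_k\leq k$ and $b_k\geq k+1$;
\item $b_k\leq k+1$ and $\pi^n(a_k)\geq k+n$.
\end{enumerate}
Then $Q\in\W$.
\end{lemma}

\begin{proof}
Take $k=0$ and put $x_j=\pi^j(a_0)$. By Lemma \ref{brokenline}(ii), $q_j$ lies on the chord from $x_{j-1}$ to $x_j$ for $1\leq j\leq n$, which makes the following moves possible.

In case (a), push $q_0$ out by $q_1$ to $x_0$. Then, for $j=1,\ldots,n-1$, push $q_j$ out by its predecessor to $x_j$. By Lemma \ref{poncelet}(ii) and (iii), $n-1\leq x_{n-1}<x_0+n\leq n$.

In case (b), push $q_j$ out by its predecessor to $x_j$, for $j=1,\ldots,n$. By Lemma \ref{poncelet}(iii), $0\leq x_n-n<x_1\leq1$.

In both cases we have made $n$ push-outs, the first of which is a neighbor move that puts a vertex on $\partial P$. The result is inscribed in $P$, and for some $i$ its vertices of indices $i$ and $i+1$ lie in this order on $[p_i,p_{i+1}]$. Push the second of them out by the first to $p_{i+1}$, and then settle the polygon in $P$ by Lemma \ref{settle}(ii). This takes at most $n$ further moves and produces a polygon $X$. By Lemma \ref{nondeg}, $X$ is convex and counterclockwise, with $n$ distinct vertices. By Lemma \ref{settle}(iii), $\{X\}=\{P\}$. So $X$ is a cyclic shift of $P$. Its vertex of index $i+1$ is $p_{i+1}$, so $X=P$. Reversing the moves, and adding trivial ones at the start if necessary, shows that $Q\in\W$.
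\end{proof}

\begin{theorem}\label{nondegenerate}
Every $n$-gon that is attainable from $P$ and non-degenerate in $P$ belongs to $\W$.
\end{theorem}

\begin{proof}
Let $Q(t)$, $0\leq t\leq1$, be a decreasing path with $Q(0)=P$ and $Q(1)$ non-degenerate. Let $Q_\epsilon(t)$ be the image of $Q(t)$ under the homothety of ratio $1-\epsilon$ about a fixed interior point of $\co(P)$. For small $\epsilon>0$, Lemma \ref{nondeg} shows that $Q_\epsilon(1)$ is non-degenerate in $P$, and then that the decreasing path $Q_\epsilon(\cdot)$ lies in $\Omega$. Since $\W$ is closed, it suffices to prove that $Q_\epsilon(1)\in\W$ for small $\epsilon$.

The edges of $Q_\epsilon(0)$ are parallel and close to those of $P$. So we can mark it with
\begin{equation}\label{start}
k-1<a_k<k,\qquad k+1<b_k<k+2\qquad(k\in\Z),
\end{equation}
and extend the marking along the path. At $t=0$ we have $\mu>0$, by Lemma \ref{poncelet}(ii). If $\mu$ were negative at $t=1$, its last zero would contradict Theorem \ref{invariance}. Hence $\mu(Q_\epsilon(1))\geq0$.

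Consider now the marking of $Q_\epsilon(1)$. If condition (a) of Lemma \ref{pushhome} holds for some $k$, we are done. Otherwise every $k$ satisfies
\[
b_k<k+1\qquad\text{or}\qquad a_k>k.
\]
The first alternative for $k$ gives $a_{k+1}<b_k<k+1$, and so forces the first alternative for $k+1$. By periodicity, one of the two alternatives holds for all $k$. If it is the first, then $\mu\geq0$ gives condition (b) for some $k$, and we are done.

If it is the second, reflect the plane and change the sign of every index and of the boundary parameter. We obtain a path of the same kind, whose marking has the values $(-b_k,-a_k)$ at the index $-k-1$. This operation preserves \eqref{start} and membership in $\W$, and it exchanges the two alternatives. So the case just treated applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainmoves} and \ref{mainattainable}]
Theorem \ref{mainmoves}(i) is Theorem \ref{degenerate} read backward. In Theorem \ref{mainmoves}(ii), the existence of a non-degenerate polygon forces the vertices of $P$ to be $n$ distinct extreme points, by Lemma \ref{nondeg}(ii). After permuting the indices, $P$ is convex and counterclockwise, and Theorem \ref{nondegenerate} gives the $2n$ moves.

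In Theorem \ref{mainattainable} we may take $P$ counterclockwise, by reflecting the plane. The members of $\D_P$ are attainable by Theorem \ref{mainmoves}(i), and those of $\V_P$ by definition. Conversely, an attainable polygon outside $\D_P$ belongs to $\W\subseteq\V_P$, by Theorem \ref{nondegenerate}.
\end{proof}

\end{document}
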